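\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}^{\ast}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ren}{\mathsf{R}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\val}{val}

\title[Topological Rigidity of the Tricorn]{Topological Rigidity of the Tricorn: Homeomorphisms in a Space of Antiholomorphic Polynomials}
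\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{tricorn} is the connectedness locus of the antiholomorphic polynomials $\bar z^2+c$. We prove that, unlike the Mandelbrot set, it has no topological self-similarity. A homeomorphism between two relatively open subsets of the tricorn that respects hyperbolicity can move a Misiurewicz parameter, or a parameter with an indifferent cycle of even period, only to one of its six symmetric images. No compatibility with periods, rays or the embedding in the plane is assumed. In particular, two limbs are homeomorphic in this sense only if they are symmetric. The proof recovers the internal angles of hyperbolic components from the topology, reads off a second parabolic renormalization from the way in which satellite components accumulate on a parabolic arc, and shows that this renormalization determines the parameter.
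\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the parameter space of the quadratic antiholomorphic polynomials $f_c(z)=\bar z^2+c$, $c\in\C$. As for ordinary polynomials, the points with bounded orbit form the \emph{filled-in Julia set} $K(f_c)$.

\begin{definition}
The \emph{tricorn} is the set $\M=\{c\in\C: K(f_c)\text{ is connected}\}$. Its \emph{symmetry group} $\Gamma$ is the group of order six generated by $c\mapsto e^{2\pi i/3}c$ and $c\mapsto\bar c$.
\end{definition}

The tricorn was introduced in \cite{CHRS}, and Milnor \cite{Mi1} found it among real cubic polynomials. Nakane \cite{Na} proved that it is connected, and Nakane and Schleicher \cite{NS} parametrized its hyperbolic components. Mukherjee, Nakane and Schleicher \cite{MNS} described the boundaries of these components: those of even period bifurcate as in the Mandelbrot set, while those of odd period are bounded by arcs of parabolic parameters.

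The Mandelbrot set has a wealth of homeomorphisms between its parts. It is homeomorphic to its small copies \cite{DH}, and its limbs of equal denominator are homeomorphic to each other \cite{BF,DS}. Pictures of the tricorn look just as self-similar, but there is evidence that they mislead. Hubbard and Schleicher \cite{HS} showed that $\M$ is not path connected, and suggested that most of its small copies are not homeomorphic to each other. Inou \cite{In} stated this as a conjecture and proved that the straightening map of one copy is discontinuous. Inou and Mukherjee \cite{IM1} extended this to all copies of odd period greater than one. These theorems concern one dynamically defined map. They leave open whether some other map, for instance one constructed by surgery, can identify two different regions of $\M$. The purpose of this paper is to show that this never happens.

Let $\cN$ be the set of parameters $c$ for which $f_c$ has a non-repelling cycle in $\C$. Let $\cS\subset\partial\M$ be the closure of the set of parameters with an indifferent cycle of even period. It contains all Misiurewicz parameters (see the end of Section~\ref{SecProof}).

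\begin{definition}[Tame Homeomorphisms]
A homeomorphism $\Psi:U\to\tilde U$ between subsets of $\M$ is \emph{tame} if $\Psi(U\cap\Int\cN)=\tilde U\cap\Int\cN$.
\end{definition}

The set $\cN$ is the union of the closures of the hyperbolic components, and all boundary points of a component are accessible from within. So a homeomorphism between relatively open subsets of $\M$ is tame whenever it matches the hyperbolic parameters on the two sides. The hyperbolicity conjecture predicts that $\Int\M=\Int\cN$. In that case \emph{every} homeomorphism between relatively open subsets is tame, by invariance of domain.

\begin{theorem}[Topological Rigidity]\label{ThmMain}
Let $\Psi:U\to\tilde U$ be a tame homeomorphism between relatively open subsets of $\M$. Then $\Psi(c)\in\Gamma c$ for every $c\in U\cap\cS$. Moreover, every component of $\Int\cN$ whose closure lies in $U$ is mapped onto one of its images under $\Gamma$.
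\end{theorem}

Thus the germ of the tricorn at a point of $\cS$, up to tame homeomorphism, determines that point up to symmetry. The map $\Psi$ need not extend to the plane, and it need not preserve periods, cyclic orders or any other combinatorial data.

\begin{corollary}[Limbs Are Distinct]\label{CorLimbs}
Two limbs of even period hyperbolic components of $\M$ are tamely homeomorphic if and only if an element of $\Gamma$ maps one onto the other.
\end{corollary}

The symmetry in Theorem~\ref{ThmMain} may depend on $c$, because one can reflect a limb on the real axis and fix the rest of $\M$. Also, $\cS$ cannot be replaced by $\partial\M$, because one can slide along the undecorated arcs found in \cite{IM0}. We do not know how to remove the tameness assumption without excluding non-hyperbolic interior.

Our starting point is the observation of \cite{HS} that parabolic arcs turn conformal data of the dynamics into topological features of parameter space. We apply it at the \emph{corners}, the points where an arc of period doubling bifurcations ends. There we use parabolic implosion twice in succession. The conformal invariant that emerges is the following one, which is treated in Section~\ref{SecHorn}.

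\begin{theorem}[The Second Renormalization Determines the Parameter]\label{ThmSecond}
Let $c$ and $\tilde c$ be parameters on parabolic arcs of $\M$, both with fixed point index $1$. Let $F_2$ and $\tilde F_2$ be the second parabolic renormalizations of their return maps at the characteristic parabolic points.
\begin{enumerate}
\item If $\tilde F_2$ is linearly conjugate to $F_2$ near $0$, then $\tilde c\in\Gamma c$.
\item $\tilde F_2$ is not linearly conjugate near $0$ to $w\mapsto\overline{F_2(\bar w)}$.
\end{enumerate}
\end{theorem}

The proof reduces (1) to the theorem of Inou and Mukherjee \cite{IM2} that the parabolic germ itself determines the parameter. Related results on what a single horn map remembers are in \cite{LM,CL}.

Section~\ref{SecComponents} collects known facts on hyperbolic components. In Section~\ref{SecCorner} we show that $F_2$ can be recovered from the satellite components near a corner, provided that their internal angles are known. In Section~\ref{SecAngles} we express the denominators of internal angles in terms of branch points of $\M$. Section~\ref{SecProof} combines these steps.

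\section{Hyperbolic Components and Wakes}\label{SecComponents}

We write $\e(x)=e^{2\pi ix}$, and call a hyperbolic component simply an \emph{odd} or \emph{even component}, according to its period. Each $f_c$ has at most one non-repelling cycle, there are finitely many components of each period, and $\cN$ is the union of their closures \cite[\S2]{MNS}. The tricorn is a full continuum. The B\"ottcher position of the critical value is a diffeomorphism $\C\setminus\M\to\C\setminus\overline\D$ \cite{Na}, which defines the external angle $t(c)$ and the parameter rays $\cR_\theta$. On angles, $f_c$ acts by $\theta\mapsto-2\theta$.

Suppose that a rational dynamical ray lands at a point whose orbit avoids $0$ and reaches a repelling cycle. Then the ray and its landing point are stable under perturbation; compare \cite[Lemma~2.4]{MNS}. We use this without further mention.

From \cite{Mu} we need the following facts on orbit portraits. At most three rays land at a periodic point of odd period. All rays landing on a cycle of even period have the same period. A portrait $\cP$ with at least two rays at each point has a \emph{characteristic arc} $I_\cP$, which contains no angle of $\cP$ and whose sector contains the critical value. For $c\notin\M$, the rays of $\cP$ land in the pattern $\cP$ if and only if $t(c)\in I_\cP$.

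\begin{theorem}[Odd Components; {\cite[\S\S2,3,5]{MNS}, \cite[\S3]{HS}}]\label{ThmOdd}
Let $H$ be a component of odd period $k$.
\begin{enumerate}
\item $\partial H$ is a Jordan curve made of three arcs of simple parabolic parameters and three cusps. The cusps lie in $\Int\M$. Every other component whose closure meets $\overline H$ has period $2k$.
\item On each arc, the fixed point index $\iota$ of the parabolic point of $f_c^{\circ2k}$ is real and real-analytic, and it tends to $+\infty$ at both ends. Let $c\notin\overline H$ be close to a point $x$ of the arc. Then the characteristic parabolic point splits into two fixed points of $f_c^{\circ 2k}$ with non-real multipliers $\mu,\bar\mu$, and
\begin{equation}\label{EqIndex}
2\re\frac1{1-\mu}\longrightarrow\iota(x)\qquad\text{as }c\to x .
\end{equation}
\item If the angle $\phi$ has odd period $k$, then $\cR_\phi$ accumulates on a parabolic arc of a component $H_\phi$ of period $k$. On this arc, all rays that land on the parabolic cycle have period $k$. For the center of $H_\phi$, the dynamical ray at angle $\phi$ lands on the boundary of the Fatou component containing the critical value. Every odd component is of the form $H_\phi$.
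\end{enumerate}
\end{theorem}

The left side of \eqref{EqIndex} exceeds $1$ exactly when $|\mu|<1$. So the points of $\partial H$ with $\iota>1$ lie in $\Int\cN$ and on the boundary of a component of period $2k$. The points with $\iota<1$ lie on the boundary of no component other than $H$.

Let $W$ be a component of even period $\ell$. The multiplier of $f_c^{\circ\ell}$ at the attracting point in the characteristic Fatou component is a homeomorphism $W\to\D$ \cite{NS}; we denote its inverse by $c_W$. Only finitely many parameters have a cycle of given even period and given multiplier of modulus one \cite[Lemma~2.7]{MNS}, \cite[\S2]{IM1}. Since cluster sets are connected, $c_W$ extends continuously to $\overline\D\setminus\{1\}$. We call $\{c_W(\e(\theta)):0<\theta<1\}$ the \emph{rim} of $W$, and $\theta$ the \emph{internal angle}. The cluster set of $c_W$ at $1$ is either a point, the \emph{root} of $W$, or a non-degenerate continuum in the boundary of an odd component. In the second case we say that $W$ is \emph{doubled}. Every odd component has a doubled component attached to it.

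The next statement is the analogue of Milnor's wake theorem \cite{Mi2}. See \cite[Theorem~1.1, Lemmas~2.4, 5.6, 7.4]{MNS} and \cite[\S2]{LLMM}.

\begin{theorem}[Wakes]\label{ThmWakes}
Let $\theta=p/q\in(0,1)$ be in lowest terms, and let $r=c_W(\e(\theta))$.
\begin{enumerate}
\item The parameter $r$ is the root of a component $S_\theta$ of period $\ell q$, the \emph{satellite} of $W$ at angle $\theta$. The rim of $W$ meets the closure of no component other than $W$ and its satellites.
\item The parabolic cycle of $f_r$ has $q$ rays at each point, all of period $\ell q$. Let $(t^-,t^+)$ be their characteristic arc. The rays $\cR_{t^\pm}$ land at $r$ and cut off an open set, the \emph{wake}. It contains $\overline{S_\theta}\setminus\{r\}$ and the parameter rays with angles in $(t^-,t^+)$, and it is disjoint from $W\cup\{0\}$.
\item Every non-parabolic parameter in the wake has a repelling cycle of period $\ell$ with this portrait.
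\end{enumerate}
\end{theorem}

The \emph{limb} $L_\theta$ is the intersection of $\M$ with the closure of the wake. Both $L_\theta$ and the part of $\M$ outside the wake are connected, since they are closed, cover $\M$ and meet only in $r$. If the root of one limb lies in the wake of another, then so does its entire wake. Every rim lies in $\partial\M$ by (2). It is a simple arc, because a self-contact would hide part of it from infinity.

If $W$ is doubled, then $c_W(\e(\theta))$ converges as $\theta\to0$ and as $\theta\to1$. Indeed, the accumulation points are not cusps, they satisfy $\iota=1$ by \eqref{EqIndex}, and there are only finitely many such points. We call the two limits the \emph{corners} of $W$.

We also need the landing theorem for preperiodic rays \cite[\S2]{LLMM}: each parameter ray at a strictly preperiodic angle lands at a Misiurewicz parameter, and the parameter rays landing at a Misiurewicz parameter have exactly the angles of the dynamical rays landing at its critical value.

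\begin{lemma}[Small Limbs]\label{LemSmall}
Let $I\subset(0,1)$ be compact. The diameter of $L_{p/q}$ tends to $0$ as $q\to\infty$ with $p/q\in I$.
\end{lemma}

\begin{proof}
Let $c\in L_{p/q}$ be non-parabolic. By Theorem~\ref{ThmWakes} and the Yoccoz inequality \cite{Hu}, the polynomial $f_c^{\circ\ell}$ has a fixed point whose multiplier satisfies $|\log\mu-2\pi ip/q|\le2\ell(\log2)/q$. Parabolic parameters in the limb are limits of hyperbolic ones in the limb, so this holds on all of $L_{p/q}$. Hence a Hausdorff limit of such limbs is a connected set on which $f_c^{\circ\ell}$ has a fixed point with one and the same multiplier $\e(\theta)\neq1$. It is finite, so it is a point.
\end{proof}

\begin{lemma}[Portraits at Odd Centers]\label{LemTransfer}
Let $\cP$ be a portrait of even period with at least two rays at each point. If $\phi\in I_\cP$ has odd period, then the rays of $\cP$ land in the pattern $\cP$ for the center of $H_\phi$. In particular, $0\notin\overline{I_\cP}$.
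\end{lemma}

\begin{proof}
The pattern occurs along $\cR_\phi$. At an accumulation point of $\cR_\phi$, the rays of $\cP$ land at repelling points, because they have even period. So the pattern occurs at that parameter as well, and it persists throughout $H_\phi$. For the last claim, note that the endpoints of $I_\cP$ have even period and that no two rays of $\bar z^2$ land together.
\end{proof}

We call the connected components of $\Int\cN$ \emph{cells}.

\begin{lemma}[Cells]\label{LemCells}
A cell is either an even component that is not doubled, or it consists of an odd component $H$, the doubled components attached to $H$, and a subset of $\partial H$.
\end{lemma}

We speak of \emph{even} and \emph{odd cells} accordingly.

\begin{proof}
For each odd component, form the union of its closure with the closures of the components that touch it. Together with the closures of the remaining components, this is a countable cover of $\cN$ by compact sets. Two of these sets can meet only at parameters with an indifferent cycle of even period, which lie in $\partial\M$. By Sierpi\'nski's theorem, a path cannot be partitioned into countably many, and at least two, non-empty closed sets. So each cell lies in one set of the cover. An even component that is not doubled has its boundary in $\partial\M$, so it is a cell. A doubled component is joined to its odd component through points with $\iota>1$.
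\end{proof}

\section{Horn Maps and Their Inverse Branches}\label{SecHorn}

Let $g$ be holomorphic on an open set, with a fixed point $z_0$ of multiplier $1$ and a single attracting petal. We assume that the immediate basin $B_g$ is bounded and simply connected, and that $g:B_g\to B_g$ is proper. We also assume that the critical points in $B_g$ are simple and do not lie on the forward orbit of a critical value.

Let $\Phi_g:B_g\to\C$ be an attracting Fatou coordinate. Let $\Xi_g$ be the inverse of a repelling Fatou coordinate, extended by $\Xi_g(Z+1)=g(\Xi_g(Z))$ wherever this makes sense. Let $\widehat D_g$ be the component of $\Xi_g^{-1}(B_g)$ that contains an upper half plane. The \emph{horn map} is
\[
E_g=\Phi_g\circ\Xi_g:\widehat D_g\to\C ,
\]
normalized so that $E_g(Z)=Z+o(1)$ as $\im Z\to+\infty$. The \emph{parabolic renormalization} is defined on $D_g=\e(\widehat D_g)\cup\{0\}$ by $\Ren g(\e(Z))=\e(E_g(Z))$ and $\Ren g(0)=0$. It is tangent to the identity at $0$, and it is well defined up to linear conjugacy. The following properties are standard; see \cite{Sh1,BE,LY,Ch}.

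\begin{itemize}
\item[(H1)] $\widehat D_g$ is disjoint from the component of $\Xi_g^{-1}(B_g)$ that contains a lower half plane, since otherwise $B_g$ would contain a loop around $z_0$. In particular, $D_g$ is bounded.
\item[(H2)] $E_g$ is a branched covering with simple critical points. Its critical values are the integer translates of the points $\Phi_g(v)$, where $v$ is a critical value of $g|_{B_g}$. Over a disk with no critical value except possibly its center, each component of the preimage is a disk that is mapped with degree $1$ or $2$.
\item[(H3)] Suppose that $g$ is a polynomial or a parabolic renormalization. If a closed disk avoids $z_0$ and the forward orbits of all critical values of $g$, then every local inverse of $\Xi_g$ at a point of the disk extends to the disk. Indeed, the corresponding branches of $g^{-n}$ form a normal family that omits $z_0$. So they converge to $z_0$, and their images end up in the repelling petal.
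\end{itemize}

Now fix a parameter $c$ on a parabolic arc of period $k$, with $\iota(c)=1$. Put $P=f_c^{\circ2k}$, and let $z_0$ be the characteristic parabolic point. On the characteristic Fatou component, $P$ is the second iterate of the degree two map $f_c^{\circ k}$. Since $0$ is not periodic, $P$ satisfies our assumptions.

\begin{lemma}[Two Renormalizations]\label{LemTwo}
The map $F=\Ren P$ satisfies the assumptions above at its fixed point $0$. It has one critical value in $B_F$, and one in the image under $\e$ of the lower component of $\Xi_P^{-1}(B_P)$. The map $F_2=\Ren F$ has a single critical value, and $F_2''(0)\ne0$.
\end{lemma}

\begin{proof}
Put $\tau(Z)=\bar Z+1/2$. By \cite[Lemma~2.3]{HS}, the Fatou coordinates can be chosen so that both conjugate $f_c^{\circ k}$ to $\tau$. Then $\Phi_P\circ\Xi_P(Z)-Z$ has complex conjugate limits as $\im Z\to\pm\infty$. Their difference is a constant multiple of $1-\iota(c)=0$ \cite{BE}, so they are real. Hence this choice of coordinates is compatible with our normalization of $E_P$.

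Modulo $\Z$, the map $\tau$ interchanges the two critical values of $E_P$. It also interchanges $\widehat D_P$ with the lower component. By (H1), at most one critical value of $F$ lies in $D_P$.

Every immediate basin of $F$ at $0$ contains a critical value. Otherwise, by (H2), the inverse of its Fatou coordinate would extend to an entire function with values in the bounded set $D_P$. So there is one petal, and $B_F$ contains exactly one critical value. By (H2), the successive pull-backs of a petal form an increasing sequence of disks, and all but finitely many are mapped with degree $2$. Their union is $B_F$. This proves the claims about $F$. Now (H2) shows that $F_2$ has a single critical value, so it too has only one petal.
\end{proof}

For $g=P$ or $F$ and large $R$, let $\phi_g$ be the inverse of $\Phi_g$ on $\{\re\xi>R\}\cup\{\im\xi>R\}$ that takes its values near the parabolic point. On an upper half plane, $E_g$ has the \emph{principal} inverse branch $h_0(\xi)=\xi+o(1)$, and $\Xi_g\circ h_0=\phi_g$. The next lemma shows that the other inverse branches of $E_F$ retain the local coordinate of $P$ at $z_0$.

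\begin{lemma}[Non-Principal Branches]\label{LemBranches}
Let $h$ be a non-principal inverse branch of $E_F$ on an upper half plane. There are an integer $j$ and a univalent germ $\Lambda$ at $z_0$ such that, for $\im\xi$ large,
\begin{equation}\label{EqBranch}
h(\xi)=\Lambda\big(\phi_P(\eta(\xi))\big),\qquad\text{where}\quad\e(\eta(\xi))=\phi_F(\xi+j).
\end{equation}
The branch $h$ extends holomorphically to a right half plane, but to no left half plane.
\end{lemma}

\begin{proof}
First let $g$ be either $P$ or $F$, and let $h$ be a non-principal inverse branch of $E_g$. For $i\in\Z$ put $\psi_i(\xi)=\Xi_g(h(\xi)+i)$. Then $\Phi_g(\psi_i(\xi))=\xi+i$ and $g\circ\psi_i=\psi_{i+1}$. Every orbit in $B_g$ enters the petal, so $\psi_i(\xi)=\phi_g(\xi+i)$ for large $i$. This cannot hold for all $i$, because $\Xi_g$ is injective on a left half plane and $h\neq h_0$. Let $j$ be the least index for which it holds. Then $\psi_{j-1}(\xi)$ is a preimage of $\phi_g(\xi+j)$ other than the one given by the local inverse at the parabolic point.

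Take $g=P$. As $\im\xi\to\infty$, the point $\psi_{j-1}(\xi)$ tends to a preimage $y\neq z_0$ of $z_0$. This point is not critical, and it is not in the closure of the postcritical set. By (H3),
\begin{equation}\label{EqBranchP}
h(\xi)=\Lambda_1(\phi_P(\xi+j))
\end{equation}
for a univalent germ $\Lambda_1$ at $z_0$. The point $\Xi_P(\Lambda_1(z_0))$ lies in the Julia set of $P$.

Now take $g=F$, and write $\phi_F(\xi+j)=\e(\eta(\xi))$. Then $\im\eta(\xi)$ is large, and $\psi_{j-1}=\e\circ h_1\circ\eta$ for a non-principal inverse branch $h_1$ of $E_P$. By \eqref{EqBranchP}, after adding an integer to $\eta$, we have $\psi_{j-1}(\xi)=\e(\Lambda_1(\phi_P(\eta(\xi))))$. The limit point $\e(\Lambda_1(z_0))$ is non-zero and corresponds to a point of the Julia set of $P$. By Lemma~\ref{LemTwo}, it is not in the closure of the postcritical set of $F$. A second application of (H3) gives \eqref{EqBranch}.

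The right side of \eqref{EqBranch} is also defined for $\re\xi$ large, which gives the extension to the right. Suppose that $h$ extends to $\{\im\xi>R\}\cup\{\re\xi<-R\}$. By (H2), its values remain in $\widehat D_F$. For each $i\ge j$, the map $\xi\mapsto\Xi_F(h(\xi-i)+i)$ then continues $\phi_F$ to the half plane $\re\xi<i-R$, with values in $B_F$. So $\phi_F$ extends to a bounded entire function, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSecond}]
We mark the objects that belong to $\tilde c$ with a tilde. Suppose that one of the two linear conjugacies exists. After a translation of the Fatou coordinates, $E_F$ agrees on an upper half plane with a map $E^\sharp$. Here $E^\sharp=E_{\tilde F}$ in case (1), and $E^\sharp(Z)=-\overline{E_{\tilde F}(-\bar Z)}$ in case (2).

Both $E_F$ and $E^\sharp$ are coverings outside a common discrete set $X$, which lies in a horizontal strip. So the principal branch $h_0$ can be continued along every path in $\C\setminus X$, and its continuations are inverse branches of both maps. If the continuation were single-valued, then by (H1) it would take values in a half plane, extend across $X$, and be constant. Hence the two maps have a common non-principal inverse branch $h$ on an upper half plane.

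In case (2), the map $\xi\mapsto-\overline{h(-\bar\xi)}$ is a non-principal inverse branch of $E_{\tilde F}$, so it extends to a right half plane. Then $h$ extends to a left half plane, contrary to Lemma~\ref{LemBranches}.

In case (1), formula \eqref{EqBranch} gives $\Lambda\circ\phi_P\circ\eta=\tilde\Lambda\circ\phi_{\tilde P}\circ\tilde\eta$. Put $\xi=iy$ and let $y\to+\infty$. With $b=F''(0)/2$ we have
\[
\phi_F(iy+j)=-\frac1{biy}\Big(1+O\Big(\frac{\log y}y\Big)\Big),
\]
and similarly for $\tilde F$. Therefore
\[
\eta(iy)=\frac i{2\pi}\log y+O(1),\qquad\tilde\eta(iy)-\eta(iy)=\mathrm{const}+O\Big(\frac{\log y}y\Big).
\]
In particular, $\chi=\tilde\Lambda^{-1}\circ\Lambda$ is a univalent germ that sends $z_0$ to $\tilde z_0$. Along the curve $z=\phi_P(\eta(iy))$, the distance $|z-z_0|$ is comparable to $1/\log y$. So along this curve,
\begin{equation}\label{EqFlat}
\Phi_{\tilde P}(\chi(z))-\Phi_P(z)=\mathrm{const}+O(|z-z_0|^N)\qquad\text{for every }N .
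\end{equation}

The two functions on the left are attracting Fatou coordinates of the germs $\chi^{-1}\circ\tilde P\circ\chi$ and $P$. Each has an asymptotic expansion
\[
\frac{a_{-1}}{z-z_0}+a_{\log}\log(z-z_0)+\sum_{i\ge0}a_i(z-z_0)^i ,
\]
valid in every attracting sector of opening less than $2\pi$, and in particular along our curve \cite[\S2]{LY}. This expansion is a formal solution of Abel's equation, so it determines the Taylor series of the germ. By \eqref{EqFlat}, the two expansions agree up to a constant. Hence $\chi^{-1}\circ\tilde P\circ\chi=P$.

Finally, we use \cite[Theorem~1.4]{IM2}: if two simple parabolic parameters of odd periods $k$ and $\tilde k$ have conformally conjugate germs $f_c^{\circ2k}$ and $f_{\tilde c}^{\circ2\tilde k}$ at their characteristic parabolic points, then $f_{\tilde c}$ is affinely conjugate to $f_c$ or to $f_{\bar c}$. This means that $\tilde c\in\Gamma c$.
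\end{proof}

\section{Satellites Near a Corner}\label{SecCorner}

We recall the theory of parabolic implosion of Douady, Lavaurs and Shishikura in the form given in \cite[\S4]{Sh1}, \cite{Sh2} and \cite[\S2]{IS}.

\begin{theorem}[Near-Parabolic Renormalization]\label{ThmImplosion}
Let $g$ be as in Section~\ref{SecHorn}, and let $N$ be a relatively compact neighborhood of $0$ in $D_g$. Let $g_1$ be sufficiently close to $g$ in the compact-open topology, with a fixed point near $z_0$ of multiplier $\e(\alpha)$, where $\alpha\ne0$ is small and $|\arg\alpha|<\pi/4$. Then $g_1$ has a \emph{return map} $\e(-1/\alpha)\,G$, defined on $N$, with the following properties.
\begin{enumerate}
\item $G(0)=0$ and $G'(0)=1$. The map $G$ depends continuously on $g_1$, and it tends to $\Ren g$ uniformly on $N$ as $g_1\to g$.
\item Each cycle of the return map in $N\setminus\{0\}$ represents a cycle of $g_1$ with the same multiplier, and this correspondence is continuous in $g_1$.
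\item Near $0$, the return map is the first return map of $g_1$ to a fundamental sector at the fixed point. So cycles of $g_1$ close to the fixed point are represented by cycles close to $0$.
\end{enumerate}
\end{theorem}

Let $W$ be a doubled component attached to $H$, and let $c_*$ be one of its corners. Define $P$, $F$ and $F_2$ for $c_*$ as in Section~\ref{SecHorn}. On $D_F$ we have holomorphic functions $a$ and $\rho$ given by
\begin{equation}\label{EqRho}
F_2(w)=w\,\e(-a(w)),\quad a(0)=0,\qquad\rho(w)=\frac{wF_2'(w)}{F_2(w)}=1-2\pi i\,w\,a'(w).
\end{equation}
A point $w\neq0$ is a fixed point of $\e(a(w))F_2$, with multiplier $\rho(w)$. By Lemma~\ref{LemTwo}, $\rho'(0)=-2\pi i\,a'(0)\ne0$.

\begin{lemma}[Compactness]\label{LemCompact}
The connected component $K$ of $\{w\in D_F:|\rho(w)|\le1\}$ that contains $0$ is compact.
\end{lemma}

\begin{proof}
We have $\rho(\e(Z))=E_F'(Z)$, and the critical values of $E_F$ form one coset of $\Z$. Let $Z\in\widehat D_F$ be at a small distance $\epsilon$ from $\partial\widehat D_F$. There is a disk of radius $1/4$ or $1/2$ that has no critical value except possibly its center, and such that $E_F(Z)$ lies in the concentric disk of half the radius. By (H2), on the component of its preimage that contains $Z$, the map $E_F$ is an affine function of $\chi$ or of $\chi^2$, where $\chi$ is a Riemann map of that component. Moreover $|\chi(Z)|\le2^{-1/2}<3/4$.

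By Koebe's theorem, the curve $|\chi|=3/4$ has diameter $O(\epsilon)$, and $|E_F'|\ge\mathrm{const}/\epsilon>1$ on it. This curve surrounds $Z$, so $\e(Z)\notin K$. Thus $K$ stays away from the boundary of the bounded set $D_F$.
\end{proof}

For large integers $n$ and $m$, put
\[
\theta_{n,m}=\frac1{n-\frac1m}.
\]
If $c_*$ is the corner at internal angle $0$, let $S_{n,m}$ be the satellite of $W$ at angle $\theta_{n,m}$. If it is the corner at angle $1$, take the angle $1-\theta_{n,m}$ instead. On the parabolic arc through $c_*$ we put $\delta=\pi(1-\iota)$.

\begin{lemma}[Limit Shape of the Satellites]\label{LemShape}
There is a continuous map $w:\overline\D\to D_F$, holomorphic on $\D$, with $\rho(w(\zeta))=\zeta$ and $w(1)=0$, that has the following property. Put $A=a\circ w$ and $u=-\im A$. For all large $n,m$, let $c_{n,m}(\zeta)$ be a suitable one of the two parametrizations $c_{S_{n,m}}(\zeta)$ and $c_{S_{n,m}}(\bar\zeta)$ of $\overline{S_{n,m}}$. Then every limit point $x$ of $c_{n,m}(\zeta)$ as $n\to\infty$ lies on the parabolic arc, and
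\begin{equation}\label{EqShape}
x\to c_*,\qquad m^2\delta(x)\to u(\zeta)\qquad\text{as }m\to\infty,
\end{equation}
uniformly in $x$ and $\zeta\in\overline\D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemCompact}, $K$ has a relatively compact open neighborhood $N$ in $D_F$ with $|\rho|>1$ on $\partial N$. Fix $M>\sup_N|a|+1$. Choose a small closed disk $\Delta$ around $c_*$ in which $c_*$ is the only point of $\partial H$ with $\iota=1$. For $c\in\Delta\setminus\overline H$, write the two multipliers of Theorem~\ref{ThmOdd}(2) as $\e(\alpha)$ and $\overline{\e(\alpha)}$, with $\alpha=\alpha(c)$ small and $\re\alpha>0$. Let $X_{n,m}$ be the compact set of those $c\in\Delta\setminus\overline H$ for which
\[
\frac1{\alpha(c)}=n-\frac1{m-s}\qquad\text{for some }s=s(c)\text{ with }|s|\le M .
\]
The root of $S_{n,m}$ lies in $X_{n,m}$ and has $s=0$.

As $n\to\infty$, the sets $X_{n,m}$ accumulate only on $\partial H$. We have
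\[
2\re\frac1{1-\e(\alpha)}=1-\frac1\pi\im\frac1\alpha+O(\alpha).
\]
So by \eqref{EqIndex}, if points of $X_{n,m}$ converge to $x$ and their values of $s$ converge to $s_\infty$, then
\begin{equation}\label{EqHeight}
\delta(x)=-\im\frac1{m-s_\infty}=-\frac{\im s_\infty}{m^2}+O(m^{-3}).
\end{equation}
The same computation shows that $X_{n,m}$ shrinks to $c_*$ as $n,m\to\infty$. In what follows, $o(1)$ refers to this limit.

We apply Theorem~\ref{ThmImplosion} twice. For $c\in X_{n,m}$, the return map of $f_c^{\circ2k}$ is close to $F$ and has multiplier $\e(1/(m-s))$ at $0$. So it has a return map of its own. This second return map is $\e(s)G_c$, where $G_c=F_2+o(1)$ uniformly on a neighborhood of $\overline N$.

Write $S=S_{n,m}$. Let $Y$ be the set of pairs $(c,w)\in(S\cap X_{n,m})\times N$ such that $w$ is an attracting fixed point of $\e(s(c))G_c$ and $|s(c)-a(w)|\le1/2$. For $c\in S$, the cycle of period $2k$ is repelling, so $\im s(c)<0$ and $w\neq0$. Thus $w$ represents the attracting cycle of $f_c$, and its multiplier $\zeta$ satisfies $c=c_S(\zeta)$ or $c=c_S(\bar\zeta)$. The fixed point equation gives
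\begin{equation}\label{EqTrack}
\zeta=\frac{wG_c'(w)}{G_c(w)}=\rho(w)+o(1),\qquad s(c)=a(w)+o(1).
\end{equation}
Hence $w$ stays away from $\partial N$, and $c$ lies in the interior of $X_{n,m}$. It follows that the projection $Y\to S$ is a proper local homeomorphism. Since $S$ is a disk, $Y$ is a union of graphs over $S$.

Let $c\in S$ tend to the root. The attracting cycle merges with the cycle of period $2k$. By Theorem~\ref{ThmImplosion}(3), it is represented by a cycle of the second return map that has bounded period and tends to $0$. At the root, this return map is tangent to the identity, with non-zero second derivative. So the cycle is the unique non-zero fixed point near $0$. Consider the sheet of $Y$ that contains these fixed points. It gives the parametrization $c_{n,m}$ and a continuous map $w_{n,m}:\D\to N$. By \eqref{EqTrack}, we have $\rho(w_{n,m}(\zeta))=\zeta+o(1)$ uniformly, and $w_{n,m}(\zeta)\to0$ as $\zeta\to1$.

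The function $\rho$ is not constant, so a connected subset of $\overline N$ with small image under $\rho$ is itself small. Hence every sequence of maps $w_{n,m}$ with $n,m\to\infty$ has a uniformly convergent subsequence. The limit $w$ is continuous on $\overline\D$, with $\rho\circ w=\mathrm{id}$ and $w(1)=0$. It is therefore holomorphic on $\D$, and near $1$ it is the local inverse of $\rho$. In particular, it does not depend on the subsequence.

By \eqref{EqTrack}, $s(c_{n,m}(\zeta))=A(\zeta)+o(1)$ uniformly on $\D$, and hence on $\overline\D$. Now \eqref{EqShape} follows from \eqref{EqHeight}.
\end{proof}

The functions $w$ and $A$ are holomorphic near $1$, and \eqref{EqRho} gives
\begin{equation}\label{EqRecover}
A(1)=0,\qquad A'(1)=\frac i{2\pi},\qquad\frac{w'(\zeta)}{w(\zeta)}=\frac{2\pi i\,A'(\zeta)}{1-\zeta}.
\end{equation}
The harmonic function $u$ is non-constant and non-negative, since $\im s<0$ on the satellites. Let $u_0>0$ be its maximum, which is attained on $\partial\D$.

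\begin{corollary}[The Two Sides of a Corner]\label{CorSides}
Near $c_*$, the parabolic arc has $\iota>1$ on one side and $\iota<1$ on the other. A short half-arc $J$ that starts at $c_*$ on the second side lies in $\partial\M$, and $\delta$ is a coordinate on $J$.
\end{corollary}

\begin{proof}
The real-analytic function $\iota$ is strictly monotone on each side of $c_*$. We have $\iota\ge1$ on the non-degenerate continuum $\partial W\cap\partial H$ near $c_*$, so $\iota>1$ on one side. For large $m$, a Hausdorff limit of the curves $\partial S_{n,m}\subset\partial\M$ as $n\to\infty$ is a connected subset of the arc. It contains $c_*$, the limit of the roots. By \eqref{EqShape}, it also contains a point with $\delta>0$.
\end{proof}

\begin{theorem}[Satellites Determine the Corner]\label{ThmCorner}
Let $c_*$ and $\tilde c_*$ be corners. Let $\Psi$ be a homeomorphism between compact sets that contain $J$ and the curves $\partial S_{n,m}$, respectively $\tilde J$ and the curves $\partial\tilde S_{n,m}$. Suppose that $\Psi(c_*)=\tilde c_*$ and that $\Psi$ maps the germ of $J$ at $c_*$ to the germ of $\tilde J$. Suppose also that for all large $n,m$ there is a sign such that
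\[
\Psi\big(c_{S_{n,m}}(\zeta)\big)=c_{\tilde S_{n,m}}(\zeta^{\pm1})\qquad\text{for all }|\zeta|=1 .
\]
Then $\tilde c_*\in\Gamma c_*$.
\end{theorem}

\begin{proof}
Near $c_*$ on $J$ we have $\tilde\delta\circ\Psi=\psi\circ\delta$, where $\psi$ is increasing and $\psi(0)=0$. For large $m$, the limit points of $\partial S_{n,m}$ as $n\to\infty$ lie in $J$, because they lie in $\partial\M$. Let $\delta_m$ be the maximum of $\delta$ over these points. Then $\psi(\delta_m)=\tilde\delta_m$. By \eqref{EqShape}, $m^2\delta_m\to u_0$ and $m^2\tilde\delta_m\to\tilde u_0$. Since $\psi$ is monotone and $\delta_{m+1}/\delta_m\to1$, we conclude that
\[
\lim_{\delta\to0}\frac{\psi(\delta)}\delta=\kappa:=\frac{\tilde u_0}{u_0}>0 .
\]

There is a sign such that, for each of infinitely many $m$, the relation $\Psi(c_{n,m}(\zeta))=\tilde c_{n,m}(\zeta^{\pm1})$ holds on $\partial\D$ with this sign for infinitely many $n$. Let $n\to\infty$ along a subsequence, and then let $m\to\infty$. By \eqref{EqShape},
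\[
\tilde u(\zeta^{\pm1})=\kappa\,u(\zeta)\qquad\text{for }|\zeta|=1 .
\]

Suppose that the sign is $+$. Then $\tilde A-\kappa A$ is holomorphic on $\D$, continuous on $\overline\D$ and real on $\partial\D$, so it is constant. The first two identities in \eqref{EqRecover} give $\kappa=1$ and $\tilde A=A$. The third gives $\tilde w=\lambda w$ for a constant $\lambda\neq0$. Therefore $\tilde a(\lambda w)=a(w)$ near $0$, that is, $\tilde F_2(\lambda w)=\lambda F_2(w)$. By Theorem~\ref{ThmSecond}(1), $\tilde c_*\in\Gamma c_*$.

Suppose that the sign is $-$. Replacing $F_2$ by $w\mapsto\overline{F_2(\bar w)}$ replaces $A(\zeta)$ by $-\overline{A(\bar\zeta)}$, and $u(\zeta)$ by $u(\bar\zeta)$. So the same argument shows that $\tilde F_2$ is linearly conjugate to this map. That is excluded by Theorem~\ref{ThmSecond}(2).
\end{proof}

\section{Branch Points and Internal Angles}\label{SecAngles}

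We say that $x\in\M$ \emph{separates} two sets if $\M\setminus\{x\}$ is the disjoint union of two relatively open sets, one containing each of them. The following definition uses only the topology of $\M$ and its cells.

\begin{definition}[Valence and Barrier Number]
For $x\in\M\setminus\cN$, the \emph{valence} $\val(x)$ is the supremum of the number of odd cells that are pairwise separated by $x$. Let $S$ be a satellite of $W$ with root $r$. An odd cell is \emph{beyond} $S$ if some point of $\partial S\setminus\{r\}$ separates it from $W$. The \emph{barrier number} of $S$ is
\[
\beta(S)=\min_{\Omega\text{ beyond }S}\ \sup\{\val(x):x\notin\cN\text{ separates }\Omega\text{ from }W\}.
\]
\end{definition}

\begin{theorem}[Barrier Numbers Are Denominators]\label{ThmBarrier}
Let $W$ be an even component, and let $I\subset(0,1)$ be a compact interval that contains no fraction with denominator at most $4$. Then $\beta(S_{p/q})=q$ for all but finitely many $p/q\in I$.
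\end{theorem}

We prove the two inequalities separately. Throughout, $\ell$ is the period of $W$, and $(t^-,t^+)$ is the arc of angles of the wake of $S=S_{p/q}$.

\begin{lemma}[Lower Bound]\label{LemLower}
We have $\beta(S)\ge q$.
\end{lemma}

\begin{proof}
Let $\Omega\supset H_\phi$ be an odd cell beyond $S$. It lies in the wake, because the part of $\M$ outside the wake is connected and avoids $\partial S\setminus\{r\}$. So $\phi\in(t^-,t^+)$. Let $c_1$ be the center of $H_\phi$, let $k$ be its period, and put $f=f_{c_1}$.

Let $\cG_0$ be the cycle of Theorem~\ref{ThmWakes}(3) together with its rays, and put $\cG_j=f^{-j}(\cG_0)$. Each component of $\cG_j$ is a \emph{star}, consisting of $q$ rays and their common landing point. Let $z_1$ be the landing point of the rays at angles $t^\pm$, and let $\Sigma$ be the sector between them that contains $c_1$. Let $Y_j$ be the component of $\Sigma\setminus\cG_j$ that has $z_1$ on its boundary; thus $Y_0=\Sigma$.

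If $c_1\in Y_k$, then $f^{\circ k}(Y_k)=\Sigma$, and hence $f^{\circ k}(z_1)=z_1$. This is impossible, because $k$ is odd and $\ell$ is even. So there is a $j\ge1$ with $c_1\in Y_{j-1}\setminus Y_j$. Then some star $Q\subset Y_{j-1}$ of $\cG_j$ separates $c_1$ from $z_1$. The ray at angle $\phi$ lands on the boundary of the Fatou component of $c_1$, at a point of odd period. Hence this ray lies in $Y_{j-1}$, and $Q$ separates it from the rays at angles $t^\pm$.

Let $\omega$ be an angle of $Q$. It is strictly preperiodic, so $\cR_\omega$ lands at a Misiurewicz parameter $x$ in the wake. We claim that for $i\le j$, the stars of $\cG_i$ have the same sets of angles for $f_x$ as for $f$. This holds for $i=0$. Suppose that it holds for some $i<j$. The ray of $f_x$ at angle $\omega$ lands at the critical value, and it does not belong to $\cG_i$. So each star of $\cG_i$ has two preimages under $f_x$, and their angles are sorted by the diameter that joins the two preimages of $\omega$. For $f$ the same is true with $\phi$ in place of $\omega$. The rays of $f$ at angles $\omega$ and $\phi$ both lie in $Y_{j-1}$, so no star of $\cG_i$ separates them. Thus the two diameters give the same result, and the claim follows.

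Consequently, all $q$ angles of $Q$ belong to rays landing at the critical value of $f_x$. The parameter rays at these angles land at $x$ and cut the plane into $q$ sectors. Each sector contains a parameter ray of odd period, and hence an odd cell. So $\val(x)\ge q$. The cell $\Omega$ lies in the sector of the angle $\phi$, and $W$ lies in the sector of the angles $t^\pm$. These sectors are different.
\end{proof}

For the upper bound we use a theorem of Kiwi. Let $g$ be a polynomial of degree $d$ with connected Julia set and only repelling cycles, and let $z$ be a point of the Julia set with infinite orbit. Then all but at most $2^d$ external rays are separated from $z$ by a pair of rational rays with a common landing point. Indeed, the remaining angles form the wandering class that belongs to the fiber of $z$ \cite{Ki2}, and the bound on its size is proved in \cite{Ki1}.

For $x\in\M$, let $\Theta(x)$ be the set of all limits of $t(c)$ as $c\to x$ with $c\notin\M$.

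\begin{lemma}[Points of High Valence]\label{LemValence}
Let $x\in\M\setminus\cN$.
\begin{enumerate}
\item If $x$ separates $H_\phi$ from $H_{\phi'}$, then $\Theta(x)$ meets both closed arcs of angles with endpoints $\phi$ and $\phi'$.
\item If $\val(x)\ge v>32$, then $x$ is a Misiurewicz parameter, and $f_x$ has a cycle with at least $v$ rays at each point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the parameters outside $\M$ whose angles lie in one of these arcs. Their accumulation set on $\M$ is a nested intersection of continua, so it is a continuum. It meets $\partial H_\phi$ and $\partial H_{\phi'}$, so it contains $x$.

(2) Choose $v$ pairwise separated components $H_{\phi_i}$. By (1), each of the $v$ closed arcs between consecutive angles $\phi_i$ meets $\Theta(x)$. Hence $\Theta(x)$ has more than $16$ elements.

Suppose that a pair of rational rays of $f_x$ lands at a point $y\neq x$ whose orbit avoids $0$, and separates the critical value from the ray at angle $\theta$. This situation is stable under perturbation, so $\theta\notin\Theta(x)$. If the critical orbit is infinite, then every rational ray pair lands at such a point $y$. Kiwi's theorem, applied to $f_x^{\circ2}$, then gives $|\Theta(x)|\le16$. So the critical orbit is finite, and $x$ is a Misiurewicz parameter.

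The Julia set of $f_x$ is now a dendrite. Every arc in it has a subarc that an iterate maps injectively into the Hubbard tree, in which periodic points are dense. So every arc contains preperiodic points outside the grand orbit of $0$. It follows that all rays with angles in $\Theta(x)$ land at the critical value. These angles are strictly preperiodic, so they differ from the $\phi_i$, and there are at least $v$ of them. The orbit of the critical value avoids $0$, so the cycle on which it lands has at least $v$ rays at each point.
\end{proof}

\begin{lemma}[Counting Sectors]\label{LemSectors}
Let $c_1$ be the center of a component of period $k$. If $f_{c_1}$ has a cycle of period $\ell'$ with $v\geq3$ rays at each point, then $\ell'(v-2)\le k$.
\end{lemma}

\begin{proof}
The cycle and its rays cut the plane into regions. The adjacency graph of the points of the cycle and these regions is a tree with at least $\ell'(v-2)$ leaves. The leaves are pairwise disjoint sectors, and it is enough to show that each contains a postcritical point. Choose an even $n$ such that $f_{c_1}^{\circ n}$ fixes all the rays. If a sector contained no postcritical point, then the branch of $f_{c_1}^{-n}$ that fixes its vertex would be defined on the whole sector and would map it onto itself. This is impossible, since that branch contracts angles by the factor $2^n$.
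\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBarrier}]
By Lemma~\ref{LemLower}, it remains to show that $\beta(S)\le q$ for large $q$.

We first consider cycles of low period. For $c\in c_W(\e(I))$ and even $\ell'\le4\ell$, all fixed points of $f_c^{\circ\ell'}$ are simple, by the assumption on $I$. Those outside the indifferent cycle are repelling, and each keeps a periodic ray under perturbation. By compactness, in a neighborhood of $c_W(\e(I))$ all cycles of even period at most $4\ell$ have bounded ray periods, except for the continuation of the indifferent cycle. For large $q$, the limb $L_{p/q}$ lies in this neighborhood by Lemma~\ref{LemSmall}. The exceptional cycle must then be the one of Theorem~\ref{ThmWakes}(3). So for large $q$:
\begin{itemize}
\item[$(*)$] for non-parabolic $x\in L_{p/q}$, every cycle of $f_x$ of even period at most $4\ell$ has at most $q$ rays at each point.
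\end{itemize}

The wake of $S$ at internal angle $1/2$ is bounded by two rays of period $2\ell q$. Their angles differ by more than $2^{-2\ell q}$. So between them there is a multiple $\phi$ of $1/(2^{2\ell q+1}+1)$. This angle has odd period $k\le2\ell q+1$, and the cell $\Omega\supset H_\phi$ is beyond $S$.

Suppose that some $x\notin\cN$ with $\val(x)>q\geq32$ separates $\Omega$ from $W$. Then $x$ lies in the wake of $S$, because $L_{p/q}\cup\overline W$ is connected. By Lemma~\ref{LemValence}, $f_x$ has a repelling cycle with $v>q$ rays at each point. Its period $\ell'$ is even, and $\ell'>4\ell$ by $(*)$.

Let $\cP$ be the portrait of this cycle. It persists near $x$, so $\Theta(x)\subset\overline{I_\cP}$. The point $x$ also separates $H_\phi$ from the period one component $H_0$, since the part of $\M$ outside the wake is connected. By Lemma~\ref{LemValence}(1), the arc $\overline{I_\cP}$ meets both closed arcs between $0$ and $\phi$. It does not contain $0$ by Lemma~\ref{LemTransfer}, and its endpoints have even period. Hence $\phi\in I_\cP$.

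By Lemma~\ref{LemTransfer}, the portrait $\cP$ occurs for the center of $H_\phi$. Lemma~\ref{LemSectors} now gives $4\ell(q-1)\le\ell'(v-2)\le2\ell q+1$, which is false.
\end{proof}

\section{Proof of Topological Rigidity}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $c\in U\cap\cS$. Points of rims accumulate at $c$. By Lemma~\ref{LemSmall}, there is a limb $L\subset U$ contained in any prescribed neighborhood of $c$; let $r_0$ be its root. The wake of $L$ contains a parameter ray of odd period, and hence an odd cell $\Omega$. Let $W\subset\Omega$ be a doubled component, and let $c_*$ be a corner of $W$. We will show that $\Psi(c_*)\in\Gamma c_*$. Since $c_*$ is arbitrarily close to $c$, this implies $\Psi(c)\in\Gamma c$.

Put $\tilde L=\Psi(L)$ and $\tilde r_0=\Psi(r_0)$. Like $L$, the set $\tilde L$ is a continuum that becomes relatively open in $\M$ when the marked point is removed. Hence $(\M\setminus\tilde L)\cup\{\tilde r_0\}$ is connected. By tameness, $\tilde r_0$ lies in no cell. So every cell is contained in $\tilde L$ or disjoint from it, and $\Psi$ maps the cells in $L$ bijectively to the cells in $\tilde L$. The set $L\cap\cN$ is the union of the closures of the cells in $L$, so it is mapped onto $\tilde L\cap\cN$.

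\emph{Step 1: Corners are mapped to corners.} A \emph{contact point} of a cell is a boundary point that also lies on the boundary of another cell. Let $Z$ be the set of accumulation points of the contact points of a given cell.

For an even cell, $Z$ is the whole boundary. An odd cell has only finitely many contact points on the boundary of its odd component. So for an odd cell, $Z$ consists of the rims and corners of its doubled components, and the rest of the boundary consists of points of parabolic arcs. By Corollary~\ref{CorSides}, near each corner this rest is exactly the half-arc $J$ without its endpoint. Thus a cell is odd if and only if $Z$ is not its whole boundary. In that case the corners are the points of $Z$ in the closure of the rest of the boundary, and the rims are the components of $Z$ with the corners removed.

These descriptions are preserved by $\Psi$. So $\Psi$ preserves the parity of the cells in $L$. It maps the rim of $W$ onto the rim of a doubled component $\tilde W$, the corner $c_*$ to a corner $\tilde c_*$ of $\tilde W$, and the germ of $J$ to the germ of $\tilde J$. By Theorem~\ref{ThmWakes}(1), it maps the satellites of $W$ to the satellites of $\tilde W$, with roots going to roots. The same holds for the satellites of these satellites.

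\emph{Step 2: Barrier numbers change by at most one.} Let $V$ be either $W$ or a satellite of $W$, and let $S$ be a satellite of $V$ with root $r$. In the definition of $\beta(S)$ we may replace $V$ by the cell that contains it.

A point $x\in L\setminus\{r_0\}$ separates two subsets of $L$ in $\M$ if and only if it separates them in $L$. All of $\M\setminus L$ lies on the same side of $x$ as $r_0$. The same statements hold for $\tilde L$.

No point of $\partial S\setminus\{r\}$ separates $r_0$ from $V$, because both lie outside the wake of $S$. By the previous paragraph, the corresponding statement holds in $\tilde L$. So the cells beyond $S$ lie in $L$, the cells beyond $\Psi(S)$ lie in $\tilde L$, and $\Psi$ matches them. It also matches the points outside $\cN$ that separate these cells from $V$ and from its counterpart. Ignoring the odd cells outside $L$, or outside $\tilde L$, lowers the valence of such a point by at most one. Therefore
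\begin{equation}\label{EqBeta}
|\beta(\Psi(S))-\beta(S)|\le1 .
\end{equation}

\emph{Step 3: Internal angles are preserved.} On the rim of $V$, the map $\Psi$ induces a homeomorphism $\sigma$ of the interval $(0,1)$ of internal angles. It permutes the rational numbers, by Step~1. Let $I$ be a compact interval such that neither $I$ nor $\sigma(I)$ contains a fraction with denominator at most $4$. By Theorem~\ref{ThmBarrier} and \eqref{EqBeta}, the denominators of $\theta$ and $\sigma(\theta)$ differ by at most one, for all but finitely many rational $\theta\in I$.

The number of fractions in $I$ with denominator at most $Q$ is asymptotic to $3|I|Q^2/\pi^2$, and likewise for $\sigma(I)$. Hence $|\sigma(I)|=|I|$. It follows that $\sigma(\theta)\equiv\theta$ or $\sigma(\theta)\equiv1-\theta$.

\emph{Step 4: Conclusion.} Step~3 for $V=W$ shows that $\Psi(S_{n,m})=\tilde S_{n,m}$, where these satellites are defined relative to $c_*$ and $\tilde c_*$. Step~3 for $V=S_{n,m}$ gives the remaining hypothesis of Theorem~\ref{ThmCorner}. So $\Psi(c_*)=\tilde c_*\in\Gamma c_*$.

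For the last assertion, take a cell whose closure lies in $U$. Its image is a cell. Its boundary contains a point $y$ of a rim with irrational internal angle, and $\Psi(y)=\gamma y$ for some $\gamma\in\Gamma$. By Theorem~\ref{ThmWakes}(1), only one cell has $\gamma y$ on its boundary. So the images of our cell under $\Psi$ and under $\gamma$ coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLimbs}]
Symmetries are tame. Conversely, let $\Psi:L\to\tilde L$ be a tame homeomorphism between limbs with roots $r$ and $\tilde r$. Theorem~\ref{ThmMain} applies to its restriction to $L\setminus\{r,\Psi^{-1}(\tilde r)\}$. Let $S$ be the satellite with root $r$. Some point of the rim of $S$ is then mapped into the wake of $\tilde L$ by an element $\gamma\in\Gamma$. Hence $\gamma S\subset\tilde L$, and so $\gamma L\subset\tilde L$. In the same way, $\tilde\gamma\tilde L\subset L$ for some $\tilde\gamma\in\Gamma$. Since $\tilde\gamma\gamma$ has finite order, these inclusions are equalities.
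\end{proof}

\begin{remark}
Every Misiurewicz parameter $x$ belongs to $\cS$. Let $\theta$ be the angle of a parameter ray landing at $x$. The impression of $\theta$ is the single point $x$ \cite{GV}. Parameter rays whose period is divisible by four land at parabolic parameters of even period \cite[Lemma~7.2]{MNS}. As their angles tend to $\theta$, these landing points tend to $x$.
\end{remark}

\end{document}
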